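\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\Al}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf p}
\newcommand{\sh}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Two-phase Navier-Stokes equations with rough data]
{Analytic solutions for the two-phase Navier-Stokes equations from $C^1$ interfaces and $L_p$ velocities}
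\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two viscous incompressible fluids in $\R^{n+1}$, of arbitrary densities and viscosities, lie one above the other and move under surface tension and gravity. We construct a unique local solution, real analytic for positive times, for every initial interface that is a bounded, uniformly $C^1$ graph and every solenoidal initial velocity in $L_p$, $n+1<p<\infty$. No smallness or compatibility condition is needed, and small corners are allowed. We also show that the result fails for $p=n+1$. In the plane, and for solutions obeying the energy inequality, it fails for general Lipschitz graphs.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
Let two immiscible fluids fill the regions $\Omega_1(t)=\{y<h(t,x)\}$ and $\Omega_2(t)=\{y>h(t,x)\}$ of $\R^n\times\R$, $n\ge1$. Their velocity $u$, their pressure $q$ and their common boundary $\Gamma(t)$ obey
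\begin{equation}\label{NS}
\left\{\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla q=0,\quad \dv u&=0&&\text{in }\Omega_1(t)\cup\Omega_2(t),\\
-\jump{(\mu Du-qI)\nu}-(\sigma\kappa+\jump\rho\gamma_ay)\nu=0,\quad\jump u&=0&&\text{on }\Gamma(t),\\
\partial_th-u\cdot(-\nabla h,1)&=0&&\text{on }\Gamma(t),\\
u(0)=u_0,\quad h(0)&=h_0.
\end{aligned}\right.
\end{equation}
The density $\rho$ and the viscosity $\mu$ take positive constant values $\rho_i,\mu_i$ in $\Omega_i(t)$. The constant $\sigma>0$ is the surface tension, and $\gamma_a$ is the acceleration of gravity, whose potential is included in $q$. We write $Du=\nabla u+(\nabla u)^{\sf T}$, $\nu$ for the upward unit normal, $\kappa=\dv(\nabla h/\sqrt{1+|\nabla h|^2})$, and $\jump\cdot$ for the upper minus the lower trace.

Pr\"uss and Simonett \cite{PS11} proved that \eqref{NS} has a unique local solution, analytic for $t>0$, if $u_0\in W^{2-2/p}_p$ in each phase and $h_0\in W^{3-2/p}_p$ with $p>n+3$. They require compatibility conditions on the interface, and that $\|\nabla h_0\|_\infty$ be small in terms of $\|u_0\|_\infty$. We remove these requirements and lower the regularity of the data to the borderline set by scaling.

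For a ball $B\subset\R^{n+1}$ of radius $R$ put $\|g\|_B=(|B|^{-1}\int_B|g|^2)^{1/2}$. For $0<\delta\le1/4$ let $\cM=\cM_\delta$ be the Morrey space with norm
\[
\|g\|_{\cM}=\sup_B\ \min(R^{1-2\delta},R^\delta)\,\|g\|_B .
\]
It contains $L_p$ if $\delta\le(n+1)/p\le1-2\delta$. The corners of a Lipschitz graph are measured by
\[
\osc\nabla h_0=\lim_{r\to0}\ \operatorname*{ess\,sup}_{|x-x'|\le r}|\nabla h_0(x)-\nabla h_0(x')| .
\]
Put $\hat u(t,x,y)=u(t,x,y+h(t,x))$. We call a classical solution on $(0,T]$ \emph{regular} if the following holds on each interval $[s,T]$ with $s>0$. The derivatives of $h$ of order $\le3$ are bounded and continuous. Those of $\hat u$ of order $\le 2$, taken in $y\ne0$, are bounded, continuous up to $y=0$ from each side, and bounded in $\cM$ uniformly in $t$. Pressures that differ by a function of $t$ are identified.

\begin{thm}\label{main}
Let $0<\delta\le1/4$ and $L>0$. There are constants $\eta,C_1>0$, depending only on $n,\delta,L,\rho_i,\mu_i,\sigma$, with the following property. Suppose that
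\[
u_0\in\cM_\delta,\quad\dv u_0=0,\qquad h_0\in W^1_\infty(\R^n),\quad\|\nabla h_0\|_\infty\le L,\quad\osc\nabla h_0\le\eta .
\]
Then, for some $t_0>0$, problem \eqref{NS} has exactly one regular solution on $(0,t_0]$ such that
\begin{equation}\label{class}
\begin{gathered}
\sup_t\|u(t)\|_\cM<\infty,\qquad u(t)\to u_0\text{ in }\mathcal D'\text{ and }h(t)\to h_0\text{ uniformly as }t\to0,\\
\limsup_{t\to0}\|\nabla h(t)-\nabla h_0\|_\infty\le C_1\osc\nabla h_0 .
\end{gathered}
\end{equation}
The function $h$ is real analytic on $(0,t_0)\times\R^n$, and $(u,q)$ is real analytic in space and time in each phase, up to the interface. Moreover, $t^{(1-\delta)/2}\|u(t)\|_\infty$ is bounded.

In particular, every $h_0\in BUC^1(\R^n)$ and every solenoidal $u_0\in L_p(\R^{n+1})$ with $n+1<p<\infty$ are admissible, and then $h\in C([0,t_0];BUC^1)$.
\end{thm}

One would like to allow $p=n+1$ and all Lipschitz graphs. Both extensions fail.

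\begin{thm}\label{sharp}
Let $\rho_1=\rho_2=\mu_1=\mu_2=\sigma=1$.
\begin{itemize}
\item[(a)] Let $h_0=0$. There are solenoidal fields $u_0\in H^{(n-1)/2}_2(\R^{n+1})\subset L_{n+1}$ of arbitrarily small norm for which, on no interval $(0,T]$, there is a regular solution such that $\nabla h$ is bounded, $u\in L_2(0,T;L_\infty)\cap L_\infty(0,T;L_{1,\rm uloc})$, and $(u,h)(t)\to(u_0,0)$ in $\mathcal D'$.
\item[(b)] Let $n=1$, $u_0=0$ and $E(h)=\int(\sqrt{1+h'^2}-1)\,dx$. There is $h_0\in C^\infty\cap W^1_\infty\cap H^1_2(\R)$ for which, on no interval $(0,T]$, there is a classical solution such that $h(t)\to h_0$ locally uniformly and
\begin{equation}\label{energy}
\tfrac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds+E(h(t))\le E(h_0),\qquad 0<t\le T.
\end{equation}
\end{itemize}
\end{thm}

\begin{rems}
(a) The space $L_{n+1}$ is invariant under the Navier-Stokes scaling, and $\|\nabla h\|_\infty$ is invariant under the scaling $h\mapsto r^{-1}h(rt,rx)$ of capillary Stokes flow. All data of \cite{PS11} are admissible in Theorem~\ref{main}, whatever their slope. The heavier fluid may lie on top.

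(b) For $h_0\in BUC^1$, the time $t_0$ depends on the data only through bounds for $\|u_0\|_\cM$, $\|h_0\|_{W^1_\infty}$ and the modulus of continuity of $\nabla h_0$. A regular solution can therefore be continued as long as these stay bounded. No bound on the curvature is needed.

(c) Since $h_0$ need not decay, we do not claim that $u(t)$ stays in $L_p$. We do not determine the best $\eta$, and we do not treat velocities in the critical Besov spaces with third index one. The solutions of Theorem~\ref{main} have all the properties listed in Theorem~\ref{sharp}(a). In part (b), however, solutions are selected by the energy inequality rather than by \eqref{class}.
\end{rems}

Strong solutions of the two-phase problem with surface tension go back to Denisova, see \cite{De94}. Nearly flat interfaces without gravity are treated in \cite{PS10}. K\"ohne, Pr\"uss and Wilke \cite{KPW13} allow arbitrary closed interfaces in a bounded container, with the regularity of \cite{PS11}, and time weights relax this regularity somewhat \cite{PS16}. As far as we know, all earlier well-posedness results for this system assume an initial interface of bounded curvature. For finite-energy data, Abels \cite{Ab07} constructed varifold solutions, and Fischer and Hensel \cite{FH20} proved that these agree with a strong solution when one exists.

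Rough data have been reached for related models. For the one-phase problem without surface tension in critical spaces see \cite{OS22,SW23}. Matioc and Prokert \cite{MP22} solve the planar two-phase problem without inertia for $h_0\in H^s_2$, $s>3/2$. Chen, Hu and Nguyen \cite{CHN26} treat the Muskat and Peskin problems for $C^1$ data and certain rougher ones. Closest to Theorem~\ref{main} is the work of Tong and Wei \cite{TW25} on an elastic string of class $C^1$ in a single planar Navier-Stokes fluid with $u_0\in L_p$, $p>2$. There the density and the viscosity do not jump.

The main obstacle in \eqref{NS} is that the interface is smoothed on the scale $t$, the velocity is smoothed on the scale $\sqrt t$, and the interface is transported by an unbounded field. We remove the transport by a mollified Lagrangian change of the horizontal variable, and we work with weak solutions in Morrey spaces. Several tools are borrowed. Time-weighted norms for Lipschitz graphs are used as in \cite{KL12,CHN26}, and weighted H\"older maximal regularity as in \cite{Lu95}. The splitting of the pressure follows Geng and Shen \cite{GS24}. The linear estimates adapt the compactness methods of Avellaneda and Lin \cite{AL87} and Simon \cite{Si97}. Analyticity comes from the parameter trick of Masuda \cite{Ma80} and Angenent \cite{An90}, as in \cite{PS10,PS11}, and uniqueness from restarting at positive times, as in \cite{BC96}. The counterexamples use Fourier norms in the spirit of \cite{LL11} and the tilt excess of \cite{FH20}.

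Section 2 introduces the coordinates and the function spaces. The linear problem is solved in Section 3, Theorem~\ref{main} is proved in Section 4, and Theorem~\ref{sharp} in Section 5. Two technical proofs are placed in an appendix.

\section{The transformed problem}
Put $d=n+1$ and $\beta=1-\delta$. Let $\varphi_t$ be the Gaussian on $\R^n$ with $\varphi_t*=e^{t^2\Delta_x}$. For $0<\eps\le1$ we set
\[
h_*=\varphi_\eps*h_0,\qquad\sP_*=\nabla h_*,\qquad N_*=(-\sP_*,1).
\]
Then $|\sP_*|\le L$, the function $h_*$ is entire and bounded on strips, and
\begin{equation}\label{approx}
\limsup_{\eps\to0}\|h_0-h_*\|_{W^1_\infty}\le\osc\nabla h_0 .
\end{equation}
Constants $C$ depend only on $n,\delta,L,\rho_i,\mu_i,\sigma$. The constants $C_*$, $T_*\le1$, $\lambda_*$ and $r_0$ may also depend on $\gamma_a$, on $\eps$ and on a bound for $\|h_0\|_\infty$.

The new unknown is $z=(U,P,f)$, where $U,P$ are defined on $\R^d$ and $f$ on $\R^n$. Let $U|_0$ be the trace on $y=0$ and $V$ its horizontal part. Define
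\begin{equation}\label{gauge}
a(t)=\varphi_t*\int_0^tV(s)\,ds,\qquad\sh=h_*+\sP_*\cdot a+f,\qquad\Phi(t,x,y)=(x+a,y+\sh).
\end{equation}
If $|\nabla a|\le1/2$, the physical unknowns are determined by $h(t,x+a)=\sh$, $u\circ\Phi=U$ and $q\circ\Phi=P$. The slope at $x+a$ is
\[
\sP=\sP_*+e,\qquad e=(I+\nabla a)^{-\sf T}(\nabla f+\nabla^2h_*\,a).
\]
Let $J=\det\nabla\Phi$, $A=\cof\nabla\Phi$ and $D_\Phi U=J^{-1}(\nabla U A^{\sf T}+A(\nabla U)^{\sf T})$. The same quantities for $\Phi_*=(x,y+h_*)$ carry a star. Let $\cT(\sP)$ be the $d\times n$ matrix with upper block $WI-\sP\otimes\sP/W$ and last row $\sP/W$, where $W=\sqrt{1+\sP\cdot\sP}$. Then $\kappa\,(-\nabla h,1)=\dv_x\cT(\nabla h)$.

We write the momentum equation and the stress condition as one conservation law and pull it back by $\Phi$. All functions are extended by zero to $t<0$. Then \eqref{NS} becomes
\begin{equation}\label{TP}
\cN(z)=(\rho U_0\,\delta_{t=0},0,0,f_0),\qquad U_0=\hat u_0,\quad f_0=h_0-h_*,
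\end{equation}
where $\rho,\mu$ now jump across $y=0$, and
\begin{align*}
\cN_1(z)&=\partial_t(J\rho U)+\dv\big(\rho U\otimes A^{\sf T}(U-\partial_t\Phi)-\mu(D_\Phi U)A\big)+A\nabla P\\
&\qquad-(\sigma\dv_xK+K_0)\,\delta_{y=0},\\
\cN_2(z)&=\dv(A^{\sf T}U),\qquad
\cN_3(z)=\partial_tf-N_*\cdot U|_0-(\partial_ta-V)\cdot e,\qquad\cN_4(z)=f(0),\\
K&=(\cT(\sP)-\cT(\sP_*))\cof(I+\nabla a),\\
K_0&=\sigma\dv_x\big(\cT(\sP_*)\cof(I+\nabla a)\big)+\jump\rho\gamma_a\sh\,Ae_d .
\end{align*}
Cofactor matrices of gradients are divergence free, so $K_0$ contains no second derivatives of $a$. The purpose of \eqref{gauge} is that $\nabla a$ and $\partial_ta-V$ will be bounded, although $V$ is not.

We now introduce the spaces. Let $\omega(R)$ be the continuous function that equals $R^\delta$ on $(0,r_0]$, a multiple of $R^{d/2}$ on $[r_0,1/r_0]$, and a multiple of $R^\delta$ on $[1/r_0,\infty)$. The number $r_0<1$ is fixed in Lemma~\ref{bulk}. Let $M$ be the space with norm
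\[
\|g\|_M=\sup_B\omega(R)\|g\|_B .
\]
We define $M'$ in the same way, with $R^{1-2\delta}$ in place of $R^\delta$ on $(0,r_0]$. Thus $M\subset M'=\cM$, with equivalent norms on the last two spaces. The shape of $\omega$ serves to make the main constants independent of $h_*$.

Both spaces are invariant under bi-Lipschitz maps. The Riesz transforms are bounded on both with norm $\le C$. Indeed, the dyadic decomposition around $B$ gives $\|\mathcal Rg\|_B\le C\sum_{j\ge1}\|g\|_{2^jB}$, and $\omega(R)\le2^{-j\delta}\omega(2^jR)$.

Write $C^\beta$, $C^{1+\beta}$ for the spaces of bounded H\"older functions, and $[\cdot]_\beta$ for the seminorm. Morrey's lemma gives, for all $\ell>0$,
\begin{equation}\label{morrey}
[U]_\beta\le C\|\nabla U\|_M,\qquad\|U\|_\infty\le C(\ell^\beta\|\nabla U\|_M+\ell^{-\delta}\|U\|_M).
\end{equation}

Surface forces are written as divergences. For $K\in C^\beta$ we have
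\[
\dv_xK\,\delta_{y=0}=\partial_y(1_{y>0}\dv_x\varphi_y*K)-\dv_x(1_{y>0}\,\partial_y\varphi_y*K)=:\dv F_K,
\]
and $|F_K|\le C\min(|y|^{-\delta}[K]_\beta,|y|^{-1}\|K\|_\infty)$. For every $\ell>0$ this yields
\[
\|F_K\|_B\le CR^{-\delta}[K]_\beta,\qquad\|F_K\|_B\le CR^{-1/2}(\ell^{1/2-\delta}[K]_\beta+\ell^{-1/2}\|K\|_\infty).
\]
Using the first bound for $R\le r_0$ and the second, with small $\ell$, for $R>r_0$, we get the first of the estimates
\begin{equation}\label{force}
\begin{aligned}
\|F_K\|_M&\le C[K]_\beta+C_*\|K\|_\infty,\\
\|F_K\|_{M'}&\le C_*(\ell^{1/2-\delta}[K]_\beta+\ell^{-1/2}\|K\|_\infty).
\end{aligned}
\end{equation}
The other follows from the second bound alone, as $1-2\delta\ge1/2$.

For a Banach space $Y$ let $C^\alpha_\gamma(Y)$ consist of the functions on $(0,T]$ with finite norm
\[
\sup_tt^\gamma\|g(t)\|_Y+\sup_{t/2\le s<t}t^{\gamma+\alpha}\frac{\|g(t)-g(s)\|_Y}{(t-s)^\alpha}.
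\]
Under multiplication the weights $\gamma$ add. We put $\XX_0=C^{3/4}_{\beta-1/2}(M)$, $\XX_1=C^{1/4}_\beta(M)$, and
\begin{align*}
\EE_1&=\{U\in\XX_0:\nabla U\in\XX_1\},&
\FF_1&=\{\partial_tG+\dv F:G\in\XX_0,\ F\in\XX_1\},\\
\EE_2&=\{\partial_t\phi+\varpi:\nabla\phi\in\XX_0,\ \varpi\in\XX_1\},&
\FF_2&=\{g\in\XX_1:g=\dv H,\ H\in\XX_0\},\\
\FF_3&=C^{1/4}_\beta(C^\beta)\cap C^{1/4}_{\beta/2}(L_\infty),&
\FF_4&=W^1_\infty(\R^n),
\end{align*}
\[
\EE_3=\{f\in C^{1/4}_\beta(C^{1+\beta}):\partial_tf\in\FF_3,\ f(0)\in\FF_4\}.
\]
The elements of $\EE_2$ and $\FF_1$ are distributions on $(-\infty,T)\times\R^d$, those of $\EE_2$ modulo distributions of $t$ alone. All spaces carry the natural sum or infimum norms. Their products $\EE=\EE(T)$ and $\FF$ are Banach spaces. By \eqref{morrey} with $\ell=\sqrt t$,
\begin{equation}\label{trace}
\|U\|_{C^{1/4}_{\beta/2}(L_\infty)}+\|U|_0\|_{\FF_3}\le C\|U\|_{\EE_1}.
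\end{equation}

The remaining forces lie in $\FF_1$ and are small:
\begin{equation}\label{lower}
\|K_0\delta_{y=0}\|_{\FF_1}\le C_*T^{1/2}\|K_0\|_{C^{1/4}_0(L_\infty)},\qquad
\|m\,\delta_{t=0}\|_{\FF_1}\le C_*T^{\delta/2}\|m\|_\cM .
\end{equation}
For the first estimate, take a cut-off $\chi(y)$ with $\chi(0)=1$ and write
\[
K_0\delta_{y=0}=\partial_y(K_0\chi1_{y>0})-\partial_t\int_0^tK_0\chi'1_{y>0}\,ds.
\]
For the second, write $m\delta_{t=0}=\partial_tG-\dv\nabla G$ with $G=e^{t\Delta}m$. Then $\|G\|_M\le C_*t^{-(1-3\delta)/2}\|m\|_\cM$, and likewise for $\sqrt t\,\nabla$ and $t\partial_t$ applied to $G$.

It remains to define $A\nabla P$ for $P\in\EE_2$. For smooth $\phi,\varpi$, and with $g=J^{-1}A\nabla\phi$, the transport theorem gives
\begin{equation}\label{press}
A\nabla(\partial_t\phi+\varpi)=\partial_t(A\nabla\phi)+\dv\big((\varpi+g\cdot\partial_t\Phi)A-g\otimes A^{\sf T}\partial_t\Phi\big).
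\end{equation}
By approximation this holds when $\nabla\Phi$ is bounded, $\nabla a$ is small and $\partial_t\Phi\in L_2(L_\infty)$; here we set $\Phi=\Phi(0)$ for $t<0$. For $P\in\EE_2$ we have $\nabla\phi\in L_{2,\rm loc}$ in space-time. Hence the right side of \eqref{press} is the limit of $A\nabla P_j$ for any space-time mollifications $P_j$ of $P$. We take it as the definition of $A\nabla P$. It does not depend on the representation of $P$, and it is compatible with linear changes of $(t,x)$ that preserve $\{t>0\}$.

\section{The linearized problem}
The principal part of $\cN$ at $z=0$ is
\[
\cL z=\begin{pmatrix}
\partial_t(\rho U)-\dv(\mu(D_*U)A_*)+A_*\nabla P-\sigma\dv_x(\cT'(\sP_*)\nabla f)\,\delta_{y=0}\\
\dv(A_*^{\sf T}U)\\ \partial_tf-N_*\cdot U|_0\\ f(0)
\end{pmatrix}.
\]
Let $\cL_0(U,P)$ consist of the first two components of $\cL(U,P,0)$.

\begin{thm}\label{linear}
For $T\le T_*$ the operator $\cL:\EE\to\FF$ is an isomorphism, and $\|\cL^{-1}\|\le C$. The same holds for $\cL_0:\EE_1\times\EE_2\to\FF_1\times\FF_2$ if $\XX_0,\XX_1$ are replaced by $C^{3/4}_{\gamma-1/2}(M')$, $C^{1/4}_\gamma(M')$ with $\gamma\in\{1/2,\beta\}$.
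\end{thm}

The proof rests on two resolvent estimates. Throughout, $\lambda\ne0$ and $|\arg\lambda|\le3\pi/4$. The map $\Phi_*$ turns $\cL_0$ into the Stokes operator whose coefficients $\rho,\mu$ jump across the graph of $h_*$. The first lemma is stated in those coordinates.

\begin{lem}\label{bulk}
If $r_0$ is small enough, then for all $G,F\in M$ the problem
\[
\lambda\rho U-\dv(\mu DU)+\nabla P=\lambda G+\dv F,\qquad\dv U=0\quad\text{in }\R^d
\]
has a unique solution with $U,\nabla U\in M$. One has $P=\lambda\phi+\varpi$ and
\[
|\lambda|^{1/2}\|(U,\nabla\phi)\|_M+\|(\nabla U,\varpi)\|_M\le C(|\lambda|^{1/2}\|G\|_M+\|F\|_M).
\]
The same is true in $M'$.
\end{lem}

\begin{proof}
(i) Suppose first that the interface is a hyperplane. Solutions in a ball $B$ of the homogeneous stationary Stokes system, and of the system $\rho u+\nabla\psi=0$, $\dv u=0$, satisfy respectively
\begin{equation}\label{flat}
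\sup_{\frac12B}|\nabla U|\le C\|\nabla U\|_{\frac34B},\qquad\sup_{\frac12B}|u|\le C\|u\|_{\frac34B}.
\end{equation}
This is classical. Caccioppoli's inequality bounds all tangential derivatives of $(\nabla U,P)$ in $L_2$. The equation then bounds the normal derivative of the normal stress vector, with its tangential derivatives. By Sobolev's inequality this vector and the tangential derivatives of $U$ are bounded, and they determine $\nabla U$. The second system is treated in the same way.

(ii) Put $\mathsf e(B)=|\lambda|^{1/2}\|U\|_B+\|\nabla U\|_B$. We claim that there is $C_0$ such that, for each $\vartheta\in(0,1/2)$, there is $\eps_0>0$ for which
\begin{equation}\label{decay}
\mathsf e(\vartheta B)\le C_0\,\mathsf e(B)
\end{equation}
holds under the following three conditions:
\begin{itemize}
\item $|\lambda|R^2\notin[\eps_0,1/\eps_0]$;
\item outside a subset of $B$ of measure $\eps_0|B|$, the coefficients agree with those of a planar interface;
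\item $|\lambda|^{1/2}\|G\|_B+\|F\|_B\le\eps_0\mathsf e(B)$.
\end{itemize}
If not, there are counterexamples with $\eps_0\to0$, normalized by $R=1$ and $\mathsf e(B)=1$. We omit their index and pass to subsequences freely. The coefficients converge almost everywhere to planar ones $\rho^\infty,\mu^\infty$, and $|\lambda|$ tends to $0$ or $\infty$.

Put
\[
\phi=\Delta^{-1}\dv(1_B(G-\rho U)),\qquad\varpi=\Delta^{-1}\dv\dv(1_B(\mu DU+F)).
\]
Then $P-\lambda\phi-\varpi$ is harmonic in $B$, and its gradient is $O(1+|\lambda|^{1/2})$ in $H^{-1}(B)$. Add this function to $\varpi$ if $|\lambda|\le1$, and to $\lambda\phi$ otherwise. Modulo constants we then have $P=\lambda\phi+\varpi$, with $|\lambda|^{1/2}\phi$ bounded in $H^1(\frac34B)$ and $\varpi$ bounded in $L_2(\frac34B)$. Let $\chi\ge0$ be a cut-off supported in $\frac34B$ and equal to $1$ on $\frac12B$.

Let $\lambda\to0$. Then $\lambda U\to0$ in $L_2$. With $c$ the mean of $U$, the functions $U-c$ converge weakly in $H^1$ and strongly in $L_2$ to a stationary solution $U^\infty$. Test the difference of the equations with the conjugate of $\chi^2(U-c-U^\infty)$. With Korn's inequality this gives $\nabla U\to\nabla U^\infty$ in $L_2(\frac12B)$. Also $|\lambda|^{1/2}\|U-c\|_{\vartheta B}\to0$ and $|\lambda|^{1/2}|c|\le1$. So \eqref{flat} gives $\limsup\mathsf e(\vartheta B)\le C$, with $C$ independent of $\vartheta$.

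Let $|\lambda|\to\infty$. Then $u=|\lambda|^{1/2}U$ converges weakly in $L_2$ and $\psi=|\lambda|^{1/2}\phi$ converges strongly. The limits satisfy $\rho^\infty u^\infty+\nabla\psi^\infty=0$ and $\dv u^\infty=0$. Since $U\to0$ in $L_2$, testing with $\chi\bar U$ gives
\[
\frac\lambda{|\lambda|}\Big(\int\chi\rho|u|^2-\int\psi\,\bar u\cdot\nabla\chi\Big)+\frac12\int\chi\mu|DU|^2\to0 .
\]
The second integral tends to $\int\chi\rho^\infty|u^\infty|^2$. Hence the bracket equals $\int\chi\rho|u-u^\infty|^2+o(1)$. As $|\arg\lambda|\le3\pi/4$, it follows that $u\to u^\infty$ and $\nabla U\to0$ in $L_2(\frac12B)$. Again $\limsup\mathsf e(\vartheta B)\le C$ by \eqref{flat}. This proves the claim.

(iii) Fix $\vartheta$ with $C_0\vartheta^\delta\le1/2$, and then $\eps_0$. Choose $r_0$ so that the second condition holds whenever $R\notin I:=[r_0,1/r_0]$. This is possible because $\nabla^2h_*$ and $h_*$ are bounded. Let $\mathsf E(R)$ be the supremum of $\omega(R)\mathsf e(B)$ over balls of radius $R$, and let $\mathsf D=|\lambda|^{1/2}\|G\|_M+\|F\|_M$.

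If $R\notin I$ and $|\lambda|R^2\notin[\eps_0,1/\eps_0]$, then
\[
\mathsf E(\vartheta R)\le\tfrac12\mathsf E(R)+C\mathsf D .
\]
This follows from \eqref{decay} if the third condition holds, and it is trivial otherwise. If $R,\vartheta R\in I$, then $\mathsf E(\vartheta R)\le\mathsf E(R)$ by the choice of $\omega$. In a geometric progression of ratio $\vartheta$, at most $C$ steps are of neither kind, and for these $\mathsf E(\vartheta R)\le\vartheta^{-d/2}\mathsf E(R)$. Iterating from $R=\infty$ we obtain $\sup\mathsf E\le C\mathsf D$, provided that $\mathsf E(R)$ is bounded for large $R$. In particular solutions are unique.

(iv) For compactly supported data the Lax-Milgram lemma gives a solution in $H^1$, to which (iii) applies. Truncation and weak compactness give a solution in general. Define $\nabla\phi$ and $\varpi$ as in (ii), now without $1_B$. They are bounded as asserted because the Riesz transforms are. The harmonic function $P-\lambda\phi-\varpi$ is constant by the mean value property. The proof for $M'$ is identical.
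\end{proof}

With the viscous terms omitted, (ii) proves \eqref{decay} on all large balls for the system $\rho u+\nabla\psi=0$, $\dv u=0$, whenever the interface is a bounded graph. As $C_0\vartheta^\delta<1$, we obtain for such interfaces:
\begin{equation}\label{liou}
u\in\cM,\quad\dv u=0,\quad\rho u\text{ a gradient}\qquad\Longrightarrow\qquad u=0 .
\end{equation}

We return to the flat coordinates. For $f\in C^{1+\beta}$ let $U$ be the solution of Lemma~\ref{bulk} with force $\sigma\dv_x(\cT'(\sP_*)\nabla f)\delta_{y=0}$, and put
\[
\cK_\lambda f=-N_*\cdot U|_0,\qquad|f|_\lambda=|\lambda|\,\|f\|_{C^\beta}+[\nabla f]_\beta .
\]
Let $\Lambda=(-\Delta_x)^{1/2}$. For $|\lambda|\ge1$, interpolation gives $\|\nabla f\|_\infty+\|\Lambda f\|_\infty\le C|\lambda|^{-\beta}|f|_\lambda$. By \eqref{force}, Lemma~\ref{bulk} and \eqref{morrey} we have, for $|\lambda|\ge\lambda_*$,
\begin{equation}\label{Kbound}
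\begin{gathered}
|\lambda|^{1/2}\|(U,\nabla\phi)\|_M+\|(\nabla U,\varpi)\|_M+|\lambda|^{\beta/2}\|U\|_\infty\le C|f|_\lambda,\\
\|\cK_\lambda f\|_{C^\beta}+\|\Lambda f\|_{C^\beta}\le C[\nabla f]_\beta+C_*|\lambda|^{-\beta/2}|f|_\lambda .
\end{gathered}
\end{equation}

\begin{lem}\label{interface}
If $\lambda_*$ is large enough and $|\lambda|\ge\lambda_*$, then $\lambda+\cK_\lambda:C^{1+\beta}\to C^\beta$ is invertible, and $|f|_\lambda\le C\|(\lambda+\cK_\lambda)f\|_{C^\beta}$.
\end{lem}

\begin{proof}
The operator $\lambda+\Lambda$ is invertible between these spaces. By the method of continuity it suffices to prove $|f|_\lambda\le C\|g\|_{C^\beta}$ for
\begin{equation}\label{homot}
\lambda f+(1-s)\Lambda f+s\cK_\lambda f=g,\qquad0\le s\le1 .
\end{equation}
By \eqref{Kbound}, $|f|_\lambda\le C(\|g\|_{C^\beta}+[\nabla f]_\beta)$ for large $\lambda$. So if the assertion fails, there is a sequence of $(h_*,s,\lambda,f)$ with $[\nabla f]_\beta=1$, $|f|_\lambda\le C$ and $\|g\|_{C^\beta}\to0$. We may take $|\lambda|$ so large that $C_*|\lambda|^{-\delta/2}\to0$ for each of the constants $C_*$ below.

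Fix a radial function $\psi\neq0$ with $\hat\psi\in C_c^\infty(\R^n\setminus\{0\})$, and put $\psi_r=r^{-n}\psi(\cdot/r)$. By the Littlewood-Paley description of $[\nabla f]_\beta$ there are $x_0$ and $r$ with $|\psi_r*f(x_0)|\ge c\,r^{1+\beta}$. Since $|\psi_r*f|\le Cr^\beta[f]_\beta$, we have $r|\lambda|\le C$. Define
\begin{align*}
\tilde f(x)&=r^{-1-\beta}\big(f(x_0+rx)-f(x_0)-r\nabla f(x_0)\cdot x\big),\\
\tilde U(x,y)&=r^{-\beta}\big(U(x_0+rx,ry)-U(x_0,0)\big).
\end{align*}
Then $[\nabla\tilde f]_\beta=1$ and $\|\nabla\tilde U\|_B\le CR^{-\delta}$. Along a subsequence, $\tilde f,\tilde U,s,r\lambda$ and $\sP_*(x_0)$ converge to limits $f^\infty,U^\infty,s,\ell$ and $\sP$, and $|\psi*f^\infty(0)|\ge c$.

By \eqref{Kbound}, the rescaled terms $\lambda\rho U$ and $\lambda\nabla\phi$ are $O(r|\lambda|^{1/2})\to0$ in $L_{2,\rm loc}$. The errors made in freezing $\sP_*$ at $x_0$ are locally $O(C_*r^\delta)\to0$. Hence $U^\infty$ solves the stationary two-phase Stokes system for the plane of slope $\sP$, with force $\sigma\dv_x(\cT'(\sP)\nabla f^\infty)\delta_{y=0}$. Convolve \eqref{homot} with any $\chi$ such that $\hat\chi\in C_c^\infty(\R^n\setminus\{0\})$. This removes polynomials, and in the limit we get
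\[
\chi*\big(\ell f^\infty+(1-s)\Lambda f^\infty-s(-\sP,1)\cdot U^\infty|_0\big)=0 .
\]

In orthonormal coordinates in which the plane is $y=0$, a normal force of density $e^{i\zeta\cdot x}$ produces the velocity
\[
\frac{e^{i\zeta\cdot x-|\zeta||y|}}{2(\mu_1+\mu_2)|\zeta|}\,(-i\zeta y,\ 1+|\zeta||y|),
\]
as one checks directly. By \eqref{flat}, a solution with $\|\nabla U\|_B\le CR^{-\delta}$ is determined by the force up to a constant, and a further convolution removes this constant. So $\chi*U^\infty$ is given by this multiplier. Our force is normal, and its density is $\sigma$ times the linearized curvature. It follows that $\chi*f^\infty$ is annihilated by the multiplier
\[
\ell+(1-s)|\zeta|+\frac{s\sigma}{2(\mu_1+\mu_2)}\Big(|\zeta|^2-\frac{(\sP\cdot\zeta)^2}{1+|\sP|^2}\Big)^{1/2}.
\]
This has no zero $\zeta\ne0$, because $\ell$ is not a negative real number. Hence $\psi*f^\infty=0$, a contradiction.
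\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
The operator $\cL$ is bounded by \eqref{force}, \eqref{trace} and step (i) in the proof of Proposition~\ref{nonlin}. To solve $\cL z=(\partial_tG+\dv F,\dv H,g,f_0)$ we first subtract $\varphi_t*f_0$ from $f$; its norm in $\EE_3$ is at most $C\|f_0\|_{W^1_\infty}$. In the coordinates of Lemma~\ref{bulk} we also subtract $\nabla\Delta^{-1}\dv H\in\EE_1$ from $U$. Thus we may assume $f_0=0$ and $H=0$.

Consider the Laplace transform of the problem. Let $U^0$ be the solution of Lemma~\ref{bulk} for the data $G,F$. The last equation becomes $(\lambda+\cK_\lambda)f=g+N_*\cdot U^0|_0$. For $|\lambda|\ge\lambda_*$ the two lemmas give a unique solution. It depends holomorphically on $\lambda$, and
\[
|\lambda|^{1/2}\|(U,\nabla\phi)\|_M+\|(\nabla U,\varpi)\|_M+|f|_\lambda\le C(|\lambda|^{1/2}\|G\|_M+\|F\|_M+\|g\|_{C^\beta}).
\]
We apply Lemma~\ref{mult} with $s\in\{0,\pm1/2\}$ to each entry of the solution operator. This gives a solution with $U\in\EE_1$, $P\in\EE_2$, $f\in C^{1/4}_\beta(C^{1+\beta})$, $\partial_tf\in C^{1/4}_\beta(C^\beta)$ and $f(0)=0$. The remaining bound on $\partial_tf$ follows from the third equation and \eqref{trace}.

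Suppose $\cL z=0$. Let $\chi(t)$ equal $1$ up to a time $T'<T$ and vanish near $T$. Then $\cL(\chi z)=(\chi'\rho U,0,\chi'f,0)$. By the resolvent estimate, the Laplace transform of $\chi(U,f)$ is $O(e^{-\lambda T'})$ as $\lambda\to+\infty$. So $(U,f)$ vanishes on $(0,T')$, and then $\nabla P=0$ by the equation. The statement on $\cL_0$ follows in the same way from Lemma~\ref{bulk} alone.
\end{proof}

\section{The nonlinear problem}
To obtain analyticity we introduce parameters $(\tau,b)$ near $(1,0)\in\R\times\R^n$ and put
\[
S_{\tau,b}z(t,x,y)=z(\tau t,x+tb,y).
\]
If $z$ solves \eqref{TP}, then $S_{\tau,b}z$ solves
\begin{equation}\label{TPpar}
\cN_{\tau,b}(z)=(\tau^{-1}\rho U_0\,\delta_{t=0},0,0,f_0).
\end{equation}
Here $\cN_{\tau,b}$ arises from $\cN$ on replacing $h_*(x)$ by $h_*(x+tb)$, $\partial_t$ by $\partial_t'=\tau^{-1}(\partial_t-b\cdot\nabla_x)$, $\partial_t\Phi$ by $(\partial_t'a,\partial'_t\sh)$, and the definition of $a$ by
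\[
a(t)=\tau\int_0^tk_{t,s}*V(s)\,ds,\qquad k_{t,s}=\varphi_{\tau t}(\cdot+(t-s)b).
\]
The term $A\nabla P$ keeps its form. These formulas make sense for complex $z,\tau,b$. We use the Banach algebras
\[
\Al=C^{3/4}_0(L_\infty)\cap C^{1/4}_\beta(C^\beta)\ \subset\ \Al'=C^{1/4}_0(L_\infty)\cap C^{1/4}_\beta(C^\beta)\ \subset\ \FF_3 .
\]

\begin{prop}\label{nonlin}
There is $r_1\ge1/C$ such that, for $T\le T_*$, the map $(z,\tau,b)\mapsto\cN_{\tau,b}(z)\in\FF$ is holomorphic for $\|z\|_\EE<r_1$ and $|\tau-1|+|b|<r_1$, and
\[
\|\cN_{\tau,b}(z)-\cL z\|_\FF\le C\|z\|_\EE\big(\|z\|_\EE+|\tau-1|+|b|\big)+C_*T^{\delta/2}.
\]
For $(\tau,b)=(1,0)$ we have in addition
\begin{equation}\label{coef}
\|(\nabla\Phi-\nabla\Phi_*,e,K)\|_\Al+T^{-1/2}\|a\|_\Al+\|\partial_t\Phi\|_{C^{1/4}_{\beta/2}(L_\infty)}\le C\|z\|_\EE .
\end{equation}
If $h_*$ is replaced by $h_*(\cdot+k)$ with small $k\in\mathbb C^n$, then $\cN$ depends holomorphically on $k$ and changes by at most $C_*|k|$.
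\end{prop}

The proof is given in the appendix. In the next theorem no constraint is imposed on $U_0$.

\begin{thm}\label{fixed}
There are $r,\eta_1\ge1/C$ with $\eta_1\le r/2$, and for each $m>0$ a time $T>0$ depending only on $m$ and the constants $C_*$, such that the following holds for $\|U_0\|_\cM\le m$ and $\|f_0\|_{W^1_\infty}\le\eta_1$.
\begin{itemize}
\item[(a)] For each $T'\le T$, problem \eqref{TP} has a unique solution with $\|z\|_{\EE(T')}\le r$. It satisfies $\|z\|_{\EE(T')}\le C\|f_0\|_{W^1_\infty}+C_*(1+m)T'^{\delta/2}$.
\item[(b)] $U(t)$ is bounded in $\cM$.
\item[(c)] If a sequence of such data converges in $\mathcal D'$, then the solutions converge in $\mathcal D'$ to the solution for the limit.
\item[(d)] $\|t^{j+|\alpha|}\partial_t^j\partial_x^\alpha z\|_\EE\le C^{j+|\alpha|+1}j!\,\alpha!$ for all $j$ and $\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Choose first $r<r_1/2$ and then $T$ so small that
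\[
\|\cL^{-1}(\cN_{\tau,b}(z)-\cL z)\|\le r/16\qquad\text{for }\|z\|\le2r,\ |\tau-1|+|b|\le r.
\]
By Cauchy's estimate this map has Lipschitz constant at most $1/16$ on the ball $\|z\|\le r$. By \eqref{lower}, for small $\eta_1$ and $T$, the operator $\cL^{-1}$ maps the right side of \eqref{TPpar} into the ball of radius $r/8$. By the contraction principle, \eqref{TPpar} has a unique solution $Z(\tau,b)$ in the ball of radius $r$. It is holomorphic in $(\tau,b)$ and has norm at most $r/4$. The function $z=Z(1,0)$ is real and satisfies (a).

(ii) Freeze $\Phi$, the surface force and the advecting field $A^{\sf T}(U-\partial_t\Phi)$. The first two equations are then linear in $(U,P)$. By \eqref{coef}, \eqref{trace} and \eqref{press}, their operator differs from $\cL_0$ by at most $Cr$ in both scales of spaces over $M'$ in Theorem~\ref{linear}. For small $r$ it is therefore invertible in both.

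The right side belongs to the scale with $\gamma=1/2$. For $\dv_xK\,\delta_{y=0}$ this follows from the second estimate in \eqref{force} with $\ell=t$, and for the other terms from the representations used for \eqref{lower}. The scale with $\gamma=\beta$ contains both the scale with $\gamma=1/2$ and our solution. Hence $U\in C^{3/4}_0(M')$, which proves (b).

(iii) For a sequence as in (c), the functions $U,\nabla\Phi,\partial_t\Phi,e$ and $K$ are equicontinuous on compact subsets of $t>0$. Along a subsequence they converge locally uniformly, while $\nabla U,\nabla\phi,\varpi$ converge weakly in $L_{2,\rm loc}$. The equations are linear in the latter functions, and all terms have uniform integrable bounds near $t=0$. Also $\|f(t)-f_0\|_\infty\le Ct^{1/2}$. So the limit solves \eqref{TP} and has norm at most $r$. Now (c) follows from (a).

(iv) By (c) and lower semicontinuity, it suffices to prove (d) after convolving $U_0$ and $f_0$ in $x$ with a Gaussian. The translates of the data then depend holomorphically on the shift $k$. For real $k$, the function $z(\cdot+k)$ has the same norm as $z$ and solves the problem with shifted data and shifted $h_*$. By (i) and Proposition~\ref{nonlin}, the map $k\mapsto z(\cdot+k)\in\EE$ is thus analytic near $0$.

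Multiplication by $t$ is bounded on $\EE$. For the pressure this is seen from
\[
t(\partial_t\phi+\varpi)=\partial_t\Big(t\phi-\int_0^t\phi\,ds\Big)+t\varpi.
\]
Hence, for $\tau\le1$ close to $1$ and small real $b$, the series
\[
S_{\tau,b}z=\sum_\alpha\frac{(tb)^\alpha}{\alpha!}\,S_{\tau,0}\,\partial_x^\alpha z
\]
converges in $\EE$ and has norm less than $r$. By uniqueness $S_{\tau,b}z=Z(\tau,b)$. Differentiating at $(1,0)$ gives $t^{j+|\alpha|}\partial_t^j\partial_x^\alpha z=\partial_\tau^j\partial_b^\alpha Z(1,0)$. Cauchy's estimates for $Z$ do not depend on the mollification, and they yield (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eta$ be a small multiple of $\eta_1$. By \eqref{approx} we can fix $\eps$ with $\|h_0-h_*\|_{W^1_\infty}\le2\eta$. Let $z$ be the solution of Theorem~\ref{fixed}, and let $t_0<T$. By \eqref{coef} we may assume $|\nabla a|\le1/2$, so $z$ defines $(u,q,h)$. The bound on $\|u(t)\|_\infty$ is \eqref{trace}.

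(i) \emph{Regularity.} By (d), the functions $f$ and $a$ are analytic for $t>0$, and all their derivatives are bounded on $[s,t_0]$. The same then holds for the inverse of $x\mapsto x+a$ and for $h$. Also $U$ and $\nabla U$ are analytic in $(t,x)$ with values in $L_{2,\rm loc}(dy)$, and all their $(t,x)$-derivatives are bounded in $M$ on $[s,t_0]$.

Integrating (d) once in time shows that each $(t,x)$-derivative of $P$ is a sum $\phi+\varpi$, with $\nabla\phi$ and $\varpi$ bounded in $M$ on $[s,t_0]$ and with bounds of the same factorial type. We normalize $P$ by a fixed weighted spatial mean. Then it is analytic in the same sense as $U$. Writing $\nabla_xP=\nabla\varphi_1*P+(\nabla_xP-\varphi_1*\nabla_xP)$ shows that $\nabla_xP$ and its $(t,x)$-derivatives are bounded in $M$. All this carries over to $\hat u$ and to $\hat q(t,x,y)=q(t,x,y+h)$.

Let $N=(-\nabla h,1)$, and let $\hat v$ be the horizontal part of $\hat u$. In $y\ne0$ the equations read
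\[
N\cdot\partial_y\hat u=-\dv_x\hat v,\qquad\mu|N|^2\partial_y^2\hat u-N\partial_y\hat q=\mathcal R,
\]
where $\mathcal R$ involves only $\hat u,\nabla\hat u,\partial_t\hat u,\nabla_x\nabla\hat u$ and $\nabla_x\hat q$. Differentiating the first equation in $y$, we can solve for $\partial_y^2\hat u$ and $\partial_y\hat q$. So $Y=(\hat u,\nabla\hat u,\hat q)$ satisfies a system
\[
\partial_yY=\mathcal F(t,x,Y,\partial_tY,\nabla_xY)
\]
with analytic right side, in which $\hat q$ enters only through $\nabla_x\hat q$. By induction on the number of $y$-derivatives and Sobolev's inequality, all derivatives of $\hat u$ and $\nabla\hat q$ are bounded, and bounded in $M$, on each side. Hence \eqref{NS} holds classically and the solution is regular.

The system also shows that $Y$ is continuous in $y$, up to $y=0$ from each side, with values in holomorphic functions of $(t,x)$. The Cauchy-Kovalevskaya theorem gives an analytic solution with the same data at any level $y$. Solutions are unique among those that are continuous in $y$ with values in holomorphic functions \cite{Ni77}. So $Y$ is analytic up to the interface.

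(ii) \emph{Initial values.} By \eqref{coef}, $h(t)\to h_0$ uniformly. Together with (a) it also gives
\begin{equation}\label{slope}
\limsup_{t\to0}\|\nabla h(t)-\nabla h_0\|_\infty\le C\|h_0-h_*\|_{W^1_\infty}.
\end{equation}
By \eqref{TP} and \eqref{press}, $J\rho U+A\nabla\phi\to\rho U_0$ in $H^{-1}_{\rm loc}$ as $t\to0$. Test this with $\psi\circ\Phi$, where $\psi\in C_c^\infty$ is solenoidal. The term with $\phi$ drops out, so $\int\rho u(t)\cdot\psi\to\int\rho u_0\cdot\psi$. By (b), $u(t)$ is bounded in $\cM$. For any weak limit $u_1$, the field $u_1-u_0$ satisfies the hypotheses of \eqref{liou}. Hence $u(t)\to u_0$.

(iii) \emph{Uniqueness for regular data.} Suppose a solution is regular up to and including $t=0$, and $\|h(0)-h_*\|_{W^1_\infty}\le\eta_1$. We show that for a short time it comes from some $z$ with $\|z\|_\EE\le r$.

The equation $a(t)=\varphi_t*\int_0^t\hat v(s,\cdot+a(s),0)\,ds$ has a solution in $C([0,T'];BUC^1)$, by contraction. Differentiating it shows that $\partial_ta$, $\nabla\partial_ta$, $\nabla^2a$ and $t\nabla^2\partial_ta$ are bounded. This $a$ defines $z$, and $z$ solves \eqref{TP}.

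The functions $U$ and $\nabla U$ are Lipschitz in $t$ with values in $M$, while $f$ and $t\partial_tf$ are bounded in $BC^2$. So the norms of $U$ in $\EE_1$ and of $f$ in $C^{1/4}_\beta(C^{1+\beta})$ tend to zero with $T'$. So does $\|\partial_tf\|_{\FF_3}$, by the equation $\cN_3(z)=0$ and \eqref{aest}.

By the stress condition $\jump P$ is Lipschitz. By the momentum equation $\nabla P$, taken in $y\neq0$, is bounded in $M$. Taking $\varpi=\jump P\chi(y)1_{y>0}$ with a cut-off $\chi$, and $\phi=\int_0^t(P-\varpi)\,ds$, we get $\|P\|_{\EE_2}\to0$. Thus $\|z\|_{\EE(T')}\le\eta_1+o(1)\le r$, and (a) applies.

At any positive time we may choose a new $L$ and $h_*$. Therefore two regular solutions that agree at one positive time agree at all later times.

(iv) \emph{Uniqueness.} Let $(u',h')$ be a regular solution that satisfies the first line of \eqref{class} and
\[
\limsup_{t\to0}\|\nabla h'(t)-\nabla h_0\|_\infty\le\eta_1/2.
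\]
For small $s>0$ the data $(u'(s),h'(s))$ are admissible in Theorem~\ref{fixed}, with the same $h_*$ and with a time $T'$ independent of $s$. By (i) and (iii), the resulting solution is $(u',h')(s+\cdot)$. The transformed data converge in $\mathcal D'$ to $(U_0,f_0)$ as $s\to0$. By (c), $(u',h')=(u,h)$ for small times, and by (iii) for all times.

If $\eta$ is small, then by \eqref{slope} this applies to the solutions obtained from all smaller values of $\eps$. So they coincide. Letting $\eps\to0$ in \eqref{slope} and using \eqref{approx}, we obtain the second line of \eqref{class}. Finally we take $\eta$ so small that $C_1\eta\le\eta_1/2$.
\end{proof}

\section{The borderline cases}
In this section $\rho=\mu=\sigma=1$. Let $\chi$ be the indicator function of $\Omega_1(t)$, and let $\Theta=(I-\nu\otimes\nu)\mathcal H^n|_{\Gamma(t)}$. Then \eqref{NS} implies
\begin{equation}\label{equal}
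\partial_tu+\dv(u\otimes u)-\Delta u+\nabla q=\dv\Theta,\qquad\partial_t\chi+\dv(\chi u)=0 .
\end{equation}
Because $\Gamma(t)$ is a graph, $\chi$ is nonincreasing in $y$. Both proofs contradict this monotonicity.

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
(i) We first construct small flows that turn the plane $y=0$ upside down. Let $\mathsf J$ be the generator of rotations in the $(x_1,y)$-plane, and let $\eps_1$ be small. For $k\ge1$ choose a real radial function $\psi_k$ on $\R^d$ with
\[
\hat\psi_k\in C_c^\infty(\{|\zeta|>1\}),\qquad\psi_k(0)=\pi d,\qquad\|\psi_k\|_{\dot H^{d/2}_2}\le2^{-k}\eps_1 .
\]
For $\hat\psi_k$ one may take a multiple of $|\zeta|^{-d}$, cut off to a sufficiently long range of scales. The field $w_k=\mathsf J\nabla\psi_k$ is odd and solenoidal.

Let $\mathcal Y=L_2(0,\infty;\mathcal FL_1)$, where $\mathcal FL_1$ is the algebra of functions with integrable Fourier transform. Let $\mathbb P$ be the Leray projection and
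\[
\mathcal B(u,v)=\int_0^te^{(t-s)\Delta}\mathbb P\dv(u\otimes v)\,ds.
\]
The norms of $|\zeta|e^{-t|\zeta|^2}$ in $L_2(dt)$ and of $|\zeta|^2e^{-t|\zeta|^2}$ in $L_1(dt)$ are at most $1$. So Minkowski's inequality gives
\[
\|\mathcal B(u,v)\|_{\mathcal Y}+\|\nabla\mathcal B(u,v)\|_{L_1(L_\infty)}\le C\|u\|_{\mathcal Y}\|v\|_{\mathcal Y}.
\]
By Schur's test, $\|e^{t\Delta}w_k\|_{\mathcal Y}\le C\|w_k\|_{\dot H_2^{d/2-1}}\le C\eps_1$. Hence the Navier-Stokes equations have an odd solution $u_k=e^{t\Delta}w_k-\mathcal B(u_k,u_k)$ with $\|u_k\|_{\mathcal Y}\le C\eps_1$. It is smooth and bounded by Serrin's criterion.

Its flow $X_k(t)$ fixes the origin. The matrix $\nabla u_k(t,0)$ differs from the skew matrix $d^{-1}\Delta e^{t\Delta}\psi_k(0)\,\mathsf J$ by $O(\eps_1^2)$ in $L_1(dt)$, and the latter has time integral $-\pi\mathsf J$. So at some time $T_k$ the derivative $\nabla X_k(T_k,0)$ is close to the rotation by $\pi$.

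Consequently there is a small ball in the image of $\{y<0\}$ that has a vertical translate below it in the image of $\{y>0\}$. Take a nonnegative bump function of integral one on the upper ball, and subtract its translate to the lower ball. Let $g(t)$ be the function transported by $u_k$ that equals this difference at time $T_k$. Then $\int_{y<0}g(0)=1$, whereas $\int\chi g(T_k)\le0$ for every $\chi$ that is nonincreasing in $y$.

Suppose that $\partial_t\chi+\dv(\chi u)=0$, that $\chi(0)=1_{y<0}$, and that $\chi(T_k)$ is the indicator of a subgraph. Since $\frac d{dt}\int\chi g=\int\chi(u-u_k)\cdot\nabla g$, we get
\begin{equation}\label{gap}
1\le A_k\|u-u_k\|_{L_4(0,T_k;\mathcal X)},\qquad\mathcal X=L_{1,\rm uloc},
\end{equation}
where $A_k$ depends only on $w_k$.

(ii) Put $u_0=\sum_jr_j^{-1}w_j(\cdot/r_j)$, with $1>r_1>r_2>\cdots$ to be chosen. Its norm in $H_2^{d/2-1}$ is at most $C\eps_1$. Suppose a solution as in (a) exists, and let $u^k=r_ku(r_k^2t,r_k\cdot)$. This solves \eqref{equal} with $\Theta$ replaced by $r_k\Theta^k$. The measure $\Theta^k$ belongs to a graph with the same bound on the slope, so its mass on unit balls is at most some $C_2$ independent of $k$.

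Duhamel's formula holds for $u^k$. No spatially constant term occurs, because $u$ decays in the mean. The kernel of $e^{t\Delta}\mathbb P\dv$ has $L_1$-norm $Ct^{-1/2}$. By the Hardy-Littlewood-Sobolev inequality in time, the finite number $\mathsf d_k=\|u^k-u_k\|_{L_4(0,T_k;\mathcal X)}$ satisfies
\[
\mathsf d_k\le T_k^{1/4}\|u^k(0)-w_k\|_{\mathcal X}+CC_2r_kT_k^{3/4}+C\big(\|u\|_{L_2(0,r_k^2T_k;L_\infty)}+\eps_1\big)\mathsf d_k .
\]
Moreover,
\[
\|u^k(0)-w_k\|_{\mathcal X}\le C\sum_{j<k}\frac{r_k}{r_j}\|w_j\|_\infty+\sum_{j>k}\Big(\frac{r_j}{r_k}\Big)^{n}\|w_j\|_1 .
\]
Choose the $r_j$ decreasing so fast that $r_k^2T_k$, $A_kr_kT_k^{3/4}$ and $A_kT_k^{1/4}\|u^k(0)-w_k\|_{\mathcal X}$ tend to zero. This choice does not depend on the solution. Then $A_k\mathsf d_k\to0$, which contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
(i) Let $\Gamma^0$ be the boundary of $\{y<0\}\cup([-\frac12,\frac12]\times[0,H])$, with its four corners smoothly and monotonically rounded. Let $\chi^0$ be the indicator of the region below it. Let $u^0$ be the stationary Stokes flow in $\R^2$ with force $\kappa\nu\,\mathcal H^1|_{\Gamma^0}$. The total force is zero, so $\nabla u^0\in L_2$.

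Before rounding, the force consists of four point masses. Those at the upper corners $(\pm\frac12,H)$ are $(\mp1,-1)$. The Stokeslet is $(4\pi)^{-1}(-\log|\mathsf x|\,I+\mathsf x\otimes\mathsf x/|\mathsf x|^2)$. At the point $(\frac12,H-s)$ these two forces therefore contribute
\[
\log s-\tfrac12\log(1+s^2)+\frac{1+s}{1+s^2}
\]
to $4\pi u^0_1$. The derivative of this function at $s=2$ is $-9/50$, and the lower corners contribute $O(1/H)$ to the derivative. So for large $H$ and slight rounding, $\partial_yu_1^0>0$ near $(\frac12,H-2)$. Fix a nonnegative bump function $g$ supported near this point and positive at it. Then
\begin{equation}\label{turn}
\int\chi^0\partial_yg=0,\qquad\int\chi^0(u^0+c)\cdot\nabla\partial_yg=-\int_{\Gamma^0}g\,\partial_yu_1^0<0\quad\text{for all }c\in\R^2 .
\end{equation}

For small $\tau>0$, the image $\Gamma^\tau$ of $\Gamma^0$ under $(x,y)\mapsto(x(1-\tau^2y),y)$ is the graph of some $g_\tau\in C_c^\infty$. Choose fields $\Xi^\tau\to\Xi^0$ in $C_c^\infty(\R^2)$ such that $|e_2+\Xi^\tau|\le1$ and $e_2+\Xi^\tau=\nu$ on $\Gamma^\tau$. Put
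\[
h_0(x)=\sum_{j\ge1}r_j\,g_\tau\big((x-j)/r_j\big),\qquad r_j=c_0\,2^{-3^j}.
\]
Here $c_0$ is so small that the correspondingly rescaled copies of $\Xi^\tau$ are supported in discs of radius $1/8$. We claim that $h_0$ has the required property for some $\tau$. Suppose instead that a solution exists for each small $\tau$. Below, $C$ is independent of $\tau$ and $k$.

(ii) Centre the coordinates at $(k,0)$, and divide lengths and times by $r=r_k$. The inertial terms in \eqref{equal} and the kinetic energy in \eqref{energy} acquire a factor $r$. We consider times $t\le\tau$.

Let $X(t)$ solve $X'=c(t)$, $X(0)=0$, where $c(t)$ is the mean of $u(t)$ over the unit disc around $X(t)$. By \eqref{energy}, $|X|\le C\tau/r$, so $X$ stays away from the other bumps. Let $\Xi'$ be the sum of the copies of $\Xi^\tau$ at the bumps $j<k$. Put $\xi=e_2+\Xi^\tau(\cdot-X)+\Xi'$, so that $|\xi|\le1$, and
\[
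\mathcal E(t)=\int_{\Gamma(t)}(1-\xi\cdot\nu)=E(h(t))-\int\chi\dv\xi\ \ge\ \frac12\int_{\Gamma(t)}|\nu-\xi|^2 .
\]
Only the bumps $j>k$ contribute to $\mathcal E(0)$, so $\mathcal E(0)\le Cr_{k+1}/r_k$. The transport equation and Poincar\'e's inequality give
\[
\Big|\frac d{dt}\int\chi\dv\xi\Big|\le C\|\nabla u\|_2+C\frac{r_k}{r_{k-1}}\|u\|_2 .
\]
Insert this in the energy inequality and use Young's inequality. Since $r_k/r_{k-1}^2\to0$, we obtain for all large $k$
\begin{equation}\label{small}
r\sup_{t\le\tau}\|u\|_2^2+\int_0^\tau\|\nabla u\|_2^2\,dt+\sup_{t\le\tau}\mathcal E\le C\tau .
\end{equation}
Fix such a $k=k(\tau)$ with $r\le\tau^4$, and let $\tau\to0$.

(iii) Put $\tilde u=u(t,\cdot+X)-c$ and $\tilde\chi=\chi(t,\cdot+X)$. Then $\partial_t\tilde\chi+\dv(\tilde\chi\tilde u)=0$. By \eqref{small}, $\tilde\chi(t)\to\chi^0$ weakly, uniformly for $t\le\tau$. As these are indicator functions, the convergence is strong in $L_{1,\rm loc}$. The averages $\bar u=\tau^{-1}\int_0^\tau\tilde u\,dt$ are bounded in $H^1_{\rm loc}$, and $\|\nabla\bar u\|_2\le C$.

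Test the momentum equation with $\tau^{-1}\psi(\cdot-X)$, where $\psi\in C_c^\infty$ is solenoidal. By \eqref{small} the inertial terms are $O(r^{1/2}/\tau)\to0$. In the moving frame the force term is the time average of $\int_\Gamma\nu\cdot(\nabla\psi)\nu$. The length of $\Gamma$ in a fixed disc is bounded, because $\mathcal E$ is. Therefore
\[
\int_\Gamma\nu\cdot(\nabla\psi)\nu=\int\tilde\chi\,\dv\big((\nabla\psi)^{\sf T}(e_2+\Xi^\tau)\big)+O(\mathcal E^{1/2})\ \longrightarrow\ \int_{\Gamma^0}\nu\cdot(\nabla\psi)\nu .
\]
So, along a subsequence, $\bar u$ converges weakly to $u^0$ plus a constant.

Finally, $\int\tilde\chi(\tau)\partial_yg\ge0$ by monotonicity, and $\int\tilde\chi(0)\partial_yg=O(\tau^2)$ by \eqref{turn}. Hence
\[
0\le O(\tau)+\frac1\tau\int_0^\tau\!\!\int\tilde\chi\,\tilde u\cdot\nabla\partial_yg\ \longrightarrow\ \int\chi^0u^0\cdot\nabla\partial_yg .
\]
This contradicts \eqref{turn}.
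\end{proof}

\section{Appendix}
The first result is a variant of the weighted H\"older estimates in \cite[Chapter 4]{Lu95}.

\begin{lem}\label{mult}
Let $\mathsf m(\lambda)$ be a family of operators from $Y_1$ to $Y_2$, holomorphic for $|\lambda|>\lambda_*$, $|\arg\lambda|<3\pi/4$, with $\|\mathsf m(\lambda)\|\le|\lambda|^s$. Suppose that $\alpha,\alpha-s\in(0,1)$, that $\gamma,\gamma+s<1$, and that $T<1/\lambda_*$. Then the Volterra operator $\mathsf m(\partial_t)$ maps $C^\alpha_\gamma(Y_1)$ into $C^{\alpha-s}_{\gamma+s}(Y_2)$, with norm bounded in terms of $\alpha,\gamma,s$.
\end{lem}

\begin{proof}
Put $k_j(t)=\frac1{2\pi i}\int e^{\lambda t}\lambda^j\mathsf m(\lambda)\,d\lambda$, where the contour consists of an arc of radius $1/t$ and the rays $\arg\lambda=\pm2\pi/3$. Then $k_j'=k_{j+1}$ and $\|k_j(t)\|\le Ct^{-1-s-j}$. The function $v=\mathsf m(\partial_t)g$ is given by
\[
v(t)=k_{-1}(t)g(t)+\int_0^tk_0(t-\theta)(g(\theta)-g(t))\,d\theta .
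\]
Let $g$ have norm one. Then $\|g(\theta)-g(t)\|\le t^{-\gamma-\alpha}(t-\theta)^\alpha$ for $\theta\ge t/2$, and $\int_0^{t}\|g\|\le Ct^{1-\gamma}$. Hence $\|v(t)\|\le Ct^{-\gamma-s}$. For $t'=t-\ell$ with $\ell\le t/4$ we have
\begin{align*}
v(t)-v(t')={}&(k_{-1}(t)-k_{-1}(t'))g(t)+k_{-1}(\ell)(g(t)-g(t'))\\
&+\int_0^{t-2\ell}(k_0(t-\theta)-k_0(t'-\theta))(g(\theta)-g(t))\,d\theta\\
&+\int_{t-2\ell}^tk_0(t-\theta)(g(\theta)-g(t))\,d\theta-\int_{t-2\ell}^{t'}k_0(t'-\theta)(g(\theta)-g(t'))\,d\theta .
\end{align*}
Each term is at most $C\ell^{\alpha-s}t^{-\gamma-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonlin}]
(i) We have $\|f(t)-f(0)\|_{C^\beta}\le Ct^\delta\|f\|_{\EE_3}$. The decomposition
\[
\nabla f(t)=\nabla(f(t)-\varphi_t*f(t))+\nabla\varphi_t*(f(t)-f(0))+\varphi_t*\nabla f(0)
\]
then shows that $\|\nabla f(t)\|_\infty\le C\|f\|_{\EE_3}$. Apply the inequality $\|\nabla g\|_\infty\le C[g]_\beta^\beta[\nabla g]_\beta^{1-\beta}$ to $g=f(t)-f(s)$. It gives the bound $C((t-s)/t)^\beta\|f\|_{\EE_3}$ for $t/2\le s<t$. As $\beta\ge3/4$, we obtain $\|(f,\nabla f)\|_\Al\le C\|f\|_{\EE_3}$.

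(ii) The kernels $k_{t,s}$ are $L_1$-normalized dilates, by the factor $t$, of a bounded family of Schwartz functions. They have integral one and are holomorphic in $(\tau,b)$. The kernels $t\nabla k_{t,s}$ and $t\partial_tk_{t,s}$ are of the same type, with integral zero. Convolution with the latter kernels, and also the operator $k_{t,t}*-I$, is therefore bounded on $C^\beta$ and maps $C^\beta$ to $L_\infty$ with norm $Ct^\beta$. By \eqref{trace},
\[
\int_0^t\|V\|_{C^\beta}\,ds\le Ct^\delta\|U\|_{\EE_1},\qquad\int_0^t\|V\|_\infty\,ds\le Ct^{1/2}\|U\|_{\EE_1}.
\]
Furthermore,
\[
\partial_t'a-V=(k_{t,t}*V-V)+\int_0^t(\partial_t-b\cdot\nabla)k_{t,s}*V(s)\,ds .
\]
The time integrals in $a$, $\nabla a$ and $\partial'_ta-V$ obey the same bounds after an application of $t\partial_t$. Since $\beta+\delta=1$, it follows that
\begin{equation}\label{aest}
\|\nabla a\|_\Al+\|\partial_t'a-V\|_{\Al'}+T^{-1/2}\|a\|_\Al\le C\|U\|_{\EE_1}.
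\end{equation}

(iii) A time-independent function $g$ has $\|g\|_\Al\le2\|g\|_\infty+T^\beta[g]_\beta$. So for $T\le T_*$ the Taylor coefficients of order $j$ of $\cT$ at $\sP_*$ have norm at most $C^{j+1}$ in $\Al$. Replacing $x$ by $x+tb$, or by $x+k$, changes $h_*$ and its derivatives holomorphically, by at most $C_*T$, respectively $C_*|k|$, in $\Al$.

For small $\|z\|$, the quantities $J^{\pm1},A,e,K,K_0$ are therefore given by convergent power series in $\Al$. By (i) and \eqref{aest} we get \eqref{coef}, as well as
\[
\|K-\cT'(\sP_*)\nabla f\|_\Al\le C\|z\|^2+C_*T^{1/2},\qquad\|K_0\|_\Al\le C_* .
\]
For general $(\tau,b)$ the bounds in \eqref{coef} hold up to an additional $C_*T$, and $\partial_t\Phi$ is bounded by $C$ in $C^{1/4}_{\beta/2}(L_\infty)$.

(iv) We now go through the terms of $\cN_{\tau,b}(z)-\cL z$. Elements of $\Al$ are multipliers of $\XX_0$ and $\XX_1$. So the contributions of $(J-1)\rho U$, of the viscous term, and of $(A-A_*)\nabla\phi$ and $(A-A_*)\varpi$ in \eqref{press}, are at most $C\|z\|^2+C_*T$. The same holds in $\FF_2$ for
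\[
\dv((A-A_*)^{\sf T}U)=(A-A_*):\nabla U.
\]

The convective term and the terms of \eqref{press} that contain $\partial_t\Phi$ are divergences of products of an element of $\XX_0$ and an element of $C^{1/4}_{\beta/2}(L_\infty)$. Such a product has weight $\beta-1/2+\beta/2=\beta-\delta/2$. Hence its norm in $\XX_1$ is $O(T^{\delta/2})$.

The surface forces are estimated by (iii), \eqref{force} and \eqref{lower}. The product $(\partial_t'a-V)\cdot e$ has norm at most $C\|z\|^2$ in $\Al'\subset\FF_3$. Finally, replacing $\partial_t$ by $\partial_t'$ in front of $J\rho U$ and $f$ costs $C(|\tau-1|+|b|)\|z\|$, because $\XX_0\subset\XX_1$ and $\nabla f\in\Al\subset\FF_3$.

All these maps are built from bounded multilinear maps, power series and holomorphic families of operators. So they are holomorphic, and the proof is complete.
\end{proof}

\end{document}
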